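\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal rate of approximation of SDEs with irregular drift]
{The optimal rate of strong approximation for scalar stochastic
differential equations with irregular drift driven by fractional
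Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong approximation of scalar stochastic differential
equations (SDEs) driven by fractional Brownian motion (fBm) with Hurst
index $H\in(0,1)$. The drift has regularity
$\frac12-\frac1{2H}<\al<1-\frac1{2H}$, below the Catellier--Gubinelli
threshold; for $H>1/2$ this includes all bounded measurable drifts. We
prove that Euler approximations with step $\de=1/N$ converge in $L^p$
with the rate $O(\de^{(1-H+2\al H)/p})$, and that no method based on
the values of the fBm at $N$ prescribed times has a better exponent.
For pathwise equations with bounded measurable drift and nondegenerate
Lipschitz diffusion coefficient, the exact exponent of the mean error
of Euler approximations is $\min\{2H-1,1-H\}$.
\end{abstract}

\maketitle

\section{Introduction}

Models with switching or with a rough environment lead to differential
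equations whose drift is far from Lipschitz. Noise can make such an
equation well posed, and one then wants to know how accurately its
solution can be computed from finitely many values of the noise. We
study this question for noise with memory, namely for the fractional
Brownian motion $B$ with Hurst index $H\in(0,1)$. This is the centered
Gaussian process with covariance
$R_H(t,s)=\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$.

For regular coefficients and $H>1/2$, Mishura and Shevchenko \cite{MS}
showed that Euler approximations of pathwise equations converge with
exponent $2H-1$; see \cite{NN,HLN} for exact asymptotics. For additive
noise, strong well-posedness holds for drifts of class $C^\al$ with
$\al>1-\frac1{2H}$ \cite{NO,CG}. Above this threshold, and for
$\al\ge0$, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained
every exponent smaller than $(\frac12+\al H)\wedge1$, in all $L^p$.
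Negative $\al$ above the threshold are treated in \cite{GHR}. For
Brownian motion and $\al>0$, matching lower bounds for arbitrary methods
are proved in \cite{EMY}.

Less is known below the threshold, which is where bounded measurable
drifts lie when $H>1/2$. For systems, pathwise uniqueness can fail there
\cite{HR}, so the question of strong approximation is naturally a scalar
one. Weak solutions exist for $\al>\frac12-\frac1{2H}$ \cite{GG}, and
are unique in law if $H<1/2$ \cite{BM}. S\"onmez and Mishura \cite{SM}
proved pathwise uniqueness for the sign drift and all $H>1/2$.
Butkovsky, Ling and Lucertini \cite{BLL} considered bounded measurable
drifts with $\frac12<H<\frac{1+\sqrt5}4$. They proved uniqueness in law,
strong uniqueness in dimension one, and convergence of Euler
approximations in law, in a Wasserstein distance on paths, with exponent
$(1+2H-4H^2)/4$. For Brownian motion and scalar distributional drifts,
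upper estimates of the strong error are given in \cite{DGI,CIP,Ca}. None
of these works gives a strong rate below the threshold for $H\ne1/2$, or
determines the best possible rate there.

We consider the scalar equation
\begin{equation}\label{sde}
X_t=x+\int_0^t b(r,X_r)\,dr+B_t,\qquad t\in[0,1].
\end{equation}
Here $B_t=\int_{-\infty}^t(K(t-r)-K(-r))\,dW_r$, where
$K(u)=c_Hu^{H-1/2}\mathbf 1_{u>0}$ and $W$ is a two-sided Wiener process
with respect to a filtration $(\cF_t)$.

The letters $\la,\La$ always denote elements of $\{1,2,4,\dots\}$. Fix
an even $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let
$b^\La$ be the result of applying the Fourier multiplier
$\varphi(\cdot/\La)$ to $b$ in the space variable, and put $b_1=b^1$,
$b_\la=b^\la-b^{\la/2}$. By $C^\al$ we mean the bounded $\al$-H\"older
functions if $\al>0$, the bounded Borel functions with the supremum norm
if $\al=0$, and the distributions with
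$\sup_\la\la^\al\norm{b_\la}_\infty<\infty$ if $\al<0$. Our assumptions
are the following.
\begin{itemize}
\item[(A)] $\frac12-\frac1{2H}<\al<1-\frac1{2H}$.
\item[(B)] $b$ is measurable and $\sup_t\norm{b(t,\cdot)}_{C^\al}<\infty$.
\end{itemize}
We use the exponents
\[
\ka=\al+\frac1{2H},\qquad \rho=(2\ka-1)H=1-H+2\al H,\qquad \mu=1-H+\al H.
\]
Condition (A) says that $1/2<\ka<1$. It implies $0<\rho<H$, $\mu>0$ and
$\al<1/2$.

Solutions are continuous and adapted. For $\al<0$ we use the customary
definition: the process $\psi=X-B$ satisfies
$\norm{\psi_t-\psi_s}_{L^4}=O(|t-s|^{1+\al H})$, and $\psi_t$ is the
limit in probability of $x+\int_0^tb^\La(r,X_r)\,dr$ as $\La\to\infty$.

Let $\de=1/N$, $\tau_n=n\de$, $n_r=\max\{n:\tau_n\le r\}$ and
$t_r=\tau_{n_r}$. The Euler approximations are
\begin{equation}\label{euler}
Y^\de_t=x+\int_0^t\bar b(r,Y^\de_{t_r})\,dr+B_t .
\end{equation}
Here $\bar b=b$ if $\al\ge0$. If $\al<0$, then $\bar b=b^{\La_\de}$,
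where $\La_\de$ is the dyadic number in $(\de^{-H}/2,\de^{-H}]$.

The letters $c,C$ stand for positive constants which may depend on $H$,
$\al$, the order of the moment considered, and an upper bound for the
norm in (B). They never depend on $\de$, $\la$ or $\La$. We write
$u\lesssim v$ for $u\le Cv$.

The plan is as follows. Section 2 contains estimates of integrals along
solutions and their approximations. In Section 3 we show that the flow
preserves distances in the mean, up to a constant factor. Section 4 gives
the upper estimate
\[
\E|X_t-Y_t^\de|^p\le C\de^{\rho},\qquad p\ge1
\]
(Theorem \ref{T1}). In Section 5 we show that for one explicit
Weierstrass drift the exponent $\rho$ cannot be improved, for any $p$, by
any function of $N$ values of $B$ (Theorem \ref{T2}). So the optimal
exponent in $L^p$ is $\rho/p$, and it is $(1-H)/p$ for bounded measurable
drifts and $H>1/2$. In particular, the formula $\frac12+\al H$ does not
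continue below the threshold, and the optimal mean-square exponent has a
jump there. Section 6 treats pathwise equations with a nonconstant
diffusion coefficient. It turns out that the exponent $2H-1$ of \cite{MS}
persists for all bounded measurable drifts exactly when $H\le2/3$
(Theorem \ref{T3}).

The following picture guides the proofs, although it is not used in
them. The error behaves like a driftless diffusion with coefficient
$(|z|+\de^H)^\ka$, and (A) is the Yamada--Watanabe range for this
diffusion (compare \cite{GR}). Its local time at zero is of order
$\de^\rho$. Hence it reaches size one with probability of order
$\de^\rho$, and these rare excursions determine all moments of order
$p\ge1$.

\section{Some properties of solutions and Euler approximations}

We write $\E_s=\E[\,\cdot\,|\cF_s]$, and $\norm\cdot_p$ for the norm in
$L^p(\Omega)$, $p<\infty$. A \emph{$\la$-block} is a bounded function
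whose Fourier transform is supported in $\{\la/2\le|\xi|\le2\la\}$, or in
$[-2,2]$ if $\la=1$. Thus $b_\la(r,\cdot)$ is a $\la$-block and
$\norm{b_\la}_\infty\lesssim\la^{-\al}$.

The variable $B_r-\E_vB_r$ is independent of $\cF_v$ and has law
$N(0,c(r-v)^{2H})$. Denote convolution with this law by $P_{r-v}$. Then
$\E_vg(a+B_r)=P_{r-v}g(a+\E_vB_r)$ for $\cF_v$-measurable $a$. Put
\[
\ell_\la=\la^{-1/H},\qquad e_\la(\ell)=(1+\ell/\ell_\la)^{-n},
\]
where $n\ge2$ is fixed and can be taken as large as we wish. For every
$\la$-block $g$ and $k\ge0$ one has \cite[Lemmas 2.1 and 2.4]{BCD}
\begin{equation}\label{heat}
\|\partial^kP_\ell g\|_\infty\le C(k,n)\la^ke_\la(\ell)\norm g_\infty,
\qquad 0\le\ell\le1 .
\end{equation}

The first lemma is a variant of L\^e's stochastic sewing lemma
\cite{Le}. In the second we freeze the drift at its conditional
expectations, as in \cite{Ge,GG}. When applied after a time $s$, both
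lemmas also hold under $\PP(\,\cdot\,|\cG)$ for any $\si$-field
$\cG\subset\cF_s$, with the same proofs.

\begin{lemma}\label{L1}
Let $p\ge2$ and let $\eta$ be progressively measurable. Suppose that
$\norm{\E_v\eta_r}_p\le\Theta(r-v)$ for $s\le v\le r\le t$, where
$\Theta$ is bounded and measurable. Then
\[
\Big\|\int_s^t\eta_r\,dr\Big\|_p\lesssim
(t-s)^{1/2}\int_0^{t-s}\Theta(\ell)\,\ell^{-1/2}d\ell .
\]
\end{lemma}

\begin{proof}
Divide $[s,t]$ into $2^m$ equal intervals $I$, and let
$S_m=\sum_I\E_{\inf I}\int_I\eta_r\,dr$. Then
$\norm{S_0}_p\le\int_0^{t-s}\Theta$. The difference $\int_s^t\eta-S_m$ is
a sum of $2^m$ martingale differences of norm $O(2^{-m})$. It tends to
zero by the Burkholder inequality. Likewise, $S_{m+1}-S_m$ is a sum of
$2^m$ martingale differences, so
$\norm{S_{m+1}-S_m}_p\lesssim2^{m/2}\int_0^{2^{-m}(t-s)}\Theta$. It
remains to sum over $m$.
\end{proof}

\begin{lemma}\label{L2}
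Let $g$ be a $\la$-block with $\norm g_\infty\le1$, let $v\le r$, and
let $\psi$ be adapted with
\begin{equation}\label{hyp}
\norm{\psi_r-\E_u\psi_r}_p\le S(r-u)^{1+\al H},\qquad u\in[v,r].
\end{equation}

(i) One has
$\norm{\E_vg(\psi_r+B_r)}_p\lesssim e_\la(r-v)+S\ell_\la^\mu$.

(ii) Suppose that \eqref{hyp} holds a.s.\ for the conditional $L^4$ norm
given $\cF_u$. Let $Z$ be adapted, with $\norm{Z_u}_4\le z_0$ and
$\norm{Z_u-Z_{u'}}_4\le z_1|u-u'|^{1/2}$ on $[v,r]$. Then
\[
\norm{\E_v[g(\psi_r+Z_r+B_r)-g(\psi_r+B_r)]}_4\lesssim
\la z_0\big(e_\la(r-v)+S\ell_\la^\mu\big)+\la z_1\ell_\la^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $v_m=r-2^{-m}(r-v)$ and $a_m=\E_{v_m}\psi_r$. Note that
$\la\ell_\la^{1+\al H}=\ell_\la^\mu$ and
\begin{equation}\label{geom}
\sum_{m\ge0}e_\la(r-v_{m+1})(r-v_m)^q\lesssim\ell_\la^q,\qquad 0<q<n .
\end{equation}

(i) Expand $g(\psi_r+B_r)$ in the telescopic series along $(a_m)$. By
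\eqref{heat}, the initial term satisfies
$|\E_vg(a_0+B_r)|\lesssim e_\la(r-v)$, and
\[
|\E_{v_{m+1}}[g(a_{m+1}+B_r)-g(a_m+B_r)]|
\lesssim\la e_\la(r-v_{m+1})|a_{m+1}-a_m|.
\]
Now use \eqref{hyp} and \eqref{geom}.

(ii) Let $G_u(a,z)=\E_u[g(a+z+B_r)-g(a+B_r)]$. By \eqref{heat},
\[
|G_u|+\la^{-1}|\partial_aG_u|\lesssim\la e_\la(r-u)|z|,\qquad
|\partial_zG_u|\lesssim\la e_\la(r-u).
\]
Telescope along $(a_m,Z_{v_m})$, changing $a$ first at each step.
Conditioning on $\cF_{v_m}$ gives
$\norm{Z_{v_m}(a_{m+1}-a_m)}_4\le z_0S(r-v_m)^{1+\al H}$. The claim
follows from \eqref{geom} with $q=1+\al H$ and $q=1/2$.
\end{proof}

If \eqref{hyp} holds throughout $[t,t']$, then Lemmas \ref{L1} and
\ref{L2}(i) give
\begin{equation}\label{one}
\Big\|\int_t^{t'}b_\la(r,\psi_r+B_r)\,dr\Big\|_p\lesssim
\la^{-\ka}(t'-t)^{1/2}+S\la^{1-2\ka}(t'-t).
\end{equation}
Denote by $\Phi^\La_{s,t}(y)$ the flow of the equation with the smooth
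drift $b^\La$:
\[
\Phi^\La_{s,t}(y)=y+\int_s^tb^\La(r,\Phi^\La_{s,r}(y))\,dr+B_t-B_s .
\]

\begin{lemma}\label{L3}
Let $\psi=U-B$, where $U=Y^\de$, or $U=\Phi^\La_{s_0,\cdot}(\xi)$ with
$\cF_{s_0}$-measurable $\xi$. For $p\ge2$ and $s\le t$ in the domain of
$U$, a.s.
\begin{equation}\label{apr}
\begin{aligned}
(\E_s|\psi_t-\E_s\psi_t|^p)^{1/p}&\lesssim(t-s)^{1+\al H},\\
(\E_s|\psi_t-\psi_s|^p)^{1/p}&\lesssim(t-s)^{1+(\al\wedge0)H}.
\end{aligned}
\end{equation}
If $X$ solves \eqref{sde}, then $\psi=X-B$ satisfies \eqref{hyp} with
$p=4$ and $S\le C$, and $\psi_t=x+\sum_\la\int_0^tb_\la(r,X_r)\,dr$.
\end{lemma}

\begin{proof}
Let $\al\ge0$. The drift is bounded, so the second inequality is clear.
Let $V$ be the point at which the drift is evaluated at time $r\ge s$.
Then $(\E_s|V-\E_sV|^p)^{1/p}\lesssim(r-s)^H$. So the drift at time $r$
differs from its conditional expectation by $O((r-s)^{\al H})$ in the
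conditional $L^p$ norm. This gives the first inequality, also for $X$.

The expansion of $X-B$ is clear for $\al>0$. If $\al=0$, then
$b^\La\to b$ boundedly and almost everywhere, so it suffices to show that
$X_r$ has a density for $r>0$. Lemma \ref{L2}(i) with $v=0$ shows, by
duality, that the $\la$th dyadic component of the law of $X_r$ has $L^1$
norm $O(\ell_\la/r+\ell_\la^\mu)$. These norms are summable, as required.
This argument applies to any adapted process that differs from $B$ by a
uniformly Lipschitz one.

Let $\al<0$. It suffices to prove the second inequality. Let $S(h)$ be
the best constant in it for $t-s\le h$; it is finite because the
mollified drift is bounded. Estimate \eqref{one} remains true for the
integrand $b_\la(r,Y^\de_{t_r})$ with $\la\le\La_\de$. Indeed, in this
case $\ell_\la\ge\de$, so $e_\la((t_r-v)_+)\lesssim e_\la(r-v)$. Use the
trivial bound $\la^{-\al}(t-s)$ when $\la\le(t-s)^{-H}$, and the
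conditional form of \eqref{one} otherwise. The sum over $\la$ is at most
\[
C(t-s)^{1+\al H}+CS(h)(t-s)^{1+\rho}.
\]
Hence $S(h)\le C+Ch^\mu S(h)$. So $S(h)\le C$ for a small fixed $h$, and
then for $h=1$. For $X$ the same argument works with unconditional $L^4$
norms, since $S(h)<\infty$ and the expansion hold by the definition of a
solution.
\end{proof}

For a process on a given interval $[s,s+h]$ put
\[
[Z]=\sup_{s\le t<t'\le s+h}\frac{\norm{Z_{t'}-Z_t}_4}{(t'-t)^{1/2}},
\qquad A_\la(h)=\la^{-\ka}+\la^{1-2\ka}h^{1/2}.
\]
If $U$ is a solution or a trajectory of a flow, then by \eqref{one} and
Lemma \ref{L3}
\begin{equation}\label{E1}
\Big[\int_s^\cdot b_\la(r,U_r)\,dr\Big]\lesssim A_\la(h).
\end{equation}
If $U$ is a trajectory of a flow and $Z$ is continuous and adapted, then
by Lemmas \ref{L1}, \ref{L2}(ii) and \ref{L3}
\begin{equation}\label{E2}
\Big[\int_s^\cdot\big(b_\la(r,U_r+Z_r)-b_\la(r,U_r)\big)dr\Big]
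\lesssim\la\big(\norm{Z_s}_4+h^{1/2}[Z]\big)A_\la(h).
\end{equation}

\begin{lemma}\label{L4}
Let $\La=\La_\de$ and $\eta_r=\bar b(r,Y^\de_{t_r})-b^\La(r,Y^\de_r)$.
Then $[\int_s^\cdot\eta_r\,dr]\lesssim A_\La(h)$ on every interval
$[s,s+h]\subset[0,1]$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{quad}
\norm{\E_v\eta_r}_4\lesssim\de\big((r-v)\vee\de\big)^{\al H-1}+\de^\rho .
\end{equation}
Since $\al H<1/2$, Lemma \ref{L1} then gives the bound
$\de^{\ka H}+\de^\rho h^{1/2}\lesssim A_\La(h)$.

We have $\|\bar b-b^\La\|_\infty\lesssim\de^{\al H}$,
$\|\partial b^\La\|_\infty\lesssim\de^{(\al-1)H}$ and
$\|Y_r^\de-Y^\de_{t_r}\|_4\lesssim\de^H$. So
$\norm{\eta_r}_4\lesssim\de^{\al H}$, which proves \eqref{quad} for
$r-v<4\de$. Let $r-v\ge4\de$.

For $u\le t_r-\de$ put $\ell=r-u$, so that $t_r-u\ge\ell/2$, and let
\[
G_u(a,z)=\E_u\big[\bar b(r,a+z+B_{t_r})-b^\La(r,a+B_r)\big].
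\]
Summation of \eqref{heat} gives
$\|\partial^kP_\ell b^\La\|_\infty\lesssim\ell^{(\al-k)H}$ for $k\ge1$.
Using also $\partial_\ell P_\ell=c\,\ell^{2H-1}\partial^2P_\ell$, we get
for $k=0,1$
\[
\|\partial^k(P_{r-u}-P_{t_r-u})b^\La\|_\infty+
\|\partial^kP_{t_r-u}(\bar b-b^\La)\|_\infty
\lesssim\de\,\ell^{(\al-k)H-1}.
\]
Consequently,
\begin{equation}\label{G}
|G_u|+\ell^H|\partial_aG_u|\lesssim\ell^{(\al-1)H}(D_u+|z|),\qquad
|\partial_zG_u|\lesssim\ell^{(\al-1)H},
\end{equation}
where $D_u=\de\ell^{H-1}+|\E_u(B_r-B_{t_r})|$. The integral
representation of $B$ shows that $\norm{D_u}_8\lesssim\de\ell^{H-1}$.

Let $\psi=Y^\de-B$ and $V=\psi_{t_r}-\psi_r$. Then
\[
\norm V_8\lesssim\de^{1+(\al\wedge0)H},\qquad
\norm{V-\E_uV}_8\lesssim\de(\de^{\al H}+\ell^{\al H}).
\]
The second bound follows from the first if $\al\le0$, and from the proof
of Lemma \ref{L3} if $\al>0$. Choose $v=v_0<\dots<v_M=t_r-\de$ such that
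$d_m=r-v_m$ satisfy $2\le d_m/d_{m+1}<4$. We telescope along
$(a_m,z_m)=(\E_{v_m}\psi_r,\E_{v_m}V)$, as in Lemma \ref{L2}.

By \eqref{G}, the initial term $G_v(a_0,z_0)$ is bounded in $L^4$ by the
right-hand side of \eqref{quad}. By \eqref{G}, \eqref{apr} and the
H\"older inequality,
\begin{align*}
&\norm{G_{v_{m+1}}(a_{m+1},z_{m+1})-G_{v_{m+1}}(a_m,z_m)}_4\\
&\qquad\lesssim d_m^{(\al-1)H}\Big(\big(\de d_m^{H-1}+\norm V_8\big)d_m^\mu
+\de\big(\de^{\al H}+d_m^{\al H}\big)\Big)\\
&\qquad\lesssim\de\, d_m^{(\al-1)H}\big(\de^{\al H}+d_m^{\al H}\big).
\end{align*}
As $\al<1/2$ and $d_M\ge\de$, the sum over $m$ is $O(\de^\rho)$.

Finally, $\psi_{t_r}$ is $\cF_{v_M}$-measurable, so
$a_M+z_M=\psi_{t_r}$. What remains is
$b^\La(r,a_M+B_r)-b^\La(r,\psi_r+B_r)$. Its $L^4$ norm is at most
$C\de^{(\al-1)H}\de^{1+\al H}=C\de^\rho$.
\end{proof}

\begin{remark}\label{R1}
For $\al=0$ this proof uses only that $Y^\de=\psi+B$, where
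$\dot\psi_r$ is $\cF_{t_r}$-measurable and bounded in $L^8$. So the lemma
holds for every process of this form.
\end{remark}

\section{Dependence of the flow on the initial condition}

Let $\eta$ be a smooth function that vanishes on $(-\infty,s]$ and has
compactly supported derivative. Then
$\eta(t)=\int_s^tK(t-r)g_\eta(r)\,dr$, where $g_\eta$ is a multiple of
the left-sided fractional derivative of $\eta'$ of order $H-1/2$ (a
fractional integral if $H<1/2$). The function $g_\eta$ vanishes on
$(-\infty,s]$. By the Plancherel theorem, the Cameron--Martin norm of
$\eta$ is
\[
\norm\eta_{\cH}:=\norm{g_\eta}_{L^2(s,\infty)}
=c\,\|\eta'\|_{\dot H^{H-1/2}},
\]
where $\dot H^q$ is the homogeneous Sobolev space on $\R$.

Fix a bump $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\chi=1$ on
$[1/3,2/3]$. Fix also a step $J$ with $J'\in C_c^\infty(0,1)$, $J(0)=0$
and $J(1)=1$. For an interval $I$ put $f_I(t)=f((t-\inf I)/|I|)$.

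\begin{lemma}\label{L5}
Let $\nu=(1/2-H)_+$. For disjoint intervals
$I_1,\dots,I_k\subset(s,\infty)$ and $a\in\R^k$ with Euclidean norm $|a|$,
\[
\Big\|\sum_ja_j|I_j|^H\chi_{I_j}\Big\|_{\cH}\lesssim|a|,\qquad
\Big\|\sum_ja_j|I_j|^HJ_{I_j}\Big\|_{\cH}\lesssim k^\nu|a|.
\]
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(0,1)$ and $0\le q\le2$ we have
$\|\sum_ja_jf_{I_j}\|_{\dot H^q}^2\le C(f)\sum_ja_j^2|I_j|^{1-2q}$. For
$q=0,2$ this holds because the supports are disjoint, and for other $q$
it follows by interpolation. Taking $f=\chi$, $q=H+1/2$ gives the first
claim. Taking $f=J'$, $q=H-1/2$ gives the second when $H\ge1/2$.

If $H<1/2$, use the Hardy--Littlewood--Sobolev embedding
$L^p\subset\dot H^{H-1/2}$ with $1/p=1-H$. It bounds the second norm by
$C(\sum_j|a_j|^p)^{1/p}\le Ck^\nu|a|$.
\end{proof}

Integration by parts in iterated integrals of an irregular drift goes
back to Davie \cite{Da}; see \cite{BNP} for fBm. Here we expand only the
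mean of the flow, and keep the derivatives grouped so that each group is
a derivative with respect to one increment of $B$.

\begin{proposition}\label{P1}
There is $\beta>0$ such that for all $\La$, $y$ and $0\le s\le t\le1$, a.s.
\[
|\partial_y\E_s\Phi^\La_{s,t}(y)-1|\le C(t-s)^\beta .
\]
Consequently, for $\cF_s$-measurable $\xi$ and $\xi'$,
\begin{equation}\label{bilip}
c|\xi-\xi'|\le\E_s|\Phi^\La_{s,1}(\xi)-\Phi^\La_{s,1}(\xi')|
\le C|\xi-\xi'|.
\end{equation}
\end{proposition}

\begin{proof}
Decreasing $\al$ within the range (A), we may assume $\al<0$. Put
$y_r=\Phi^\La_{s,r}(y)-B_r+B_s$ and
$L_r=b^\La(r,\cdot+B_r-B_s)\partial$. For smooth $f$ we have
$f(y_t)=f(y)+\int_s^t(L_rf)(y_r)\,dr$. Iterating this from
$f=\mathrm{id}$ gives
\begin{equation}\label{dyson}
y_t=y+\sum_{k=1}^{M-1}\int(L_{r_1}\cdots L_{r_k}\mathrm{id})(y)\,dr
+\int(L_{r_1}\cdots L_{r_M}\mathrm{id})(y_{r_1})\,dr ,
\end{equation}
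where the integrals are over $s=r_0<r_1<r_2<\dots<t$. Let
\[
F(z_1,\dots,z_k)=\prod_{j=1}^kb^\La(r_j,z_j),\qquad
D_j=\sum_{l\ge j}\partial_{z_l}.
\]
By the Leibniz rule, $\partial_y(L_{r_1}\cdots L_{r_k}\mathrm{id})(y)$
equals $D_1\cdots D_kF$ evaluated at $z_j=y+B_{r_j}-B_s$.

Put $\Delta_j=r_j-r_{j-1}$, $w_j=\Delta_j\wedge\Delta_{j+1}$ for $j<k$,
and $w_k=\Delta_k$. We claim that
\begin{equation}\label{term}
|\E_sD_1\cdots D_kF|\le C^kk^{\nu k}\prod_{j=1}^k\Delta_j^{-H}w_j^{\al H}.
\end{equation}
Fix an integer $m>-\al$. For $\la\ge2$, a $\la$-block $g$ is the $m$th
derivative of a function bounded by $C\la^{-m}\norm g_\infty$. Splitting
the frequencies at $w_j^{-H}$, we can therefore write
\[
b^\La(r_j,\cdot)=w_j^{\al H}\big(f_j+(w_j^H\partial)^m\tilde f_j\big),
\qquad\norm{f_j}_\infty+\|\tilde f_j\|_\infty\le C .
\]
For functions of $(B_{r_1},\dots,B_{r_k})$, the operator $D_j$ is the
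derivative along the path $J_{(r_{j-1},r_j)}$. Similarly,
$\partial_{z_j}$ is the derivative along $\chi_{I_j}$, where the
intervals $I_j=(r_j-w_j/2,r_j+w_j/2)$ are disjoint. Thus $D_1\cdots D_kF$
is the product of $k^{\nu k}\prod_j\Delta_j^{-H}w_j^{\al H}$ and a sum of
$2^k$ terms of the form
$\partial_{\eta_1}\cdots\partial_{\eta_q}\tilde F$. Here
$|\tilde F|\le C^k$ and $q\le(m+1)k$. The list $\eta_1,\dots,\eta_q$
consists of the paths $k^{-\nu}\Delta_j^HJ_{(r_{j-1},r_j)}$, taken once
each, and the paths $w_j^H\chi_{I_j}$, taken at most $m$ times each. By
Lemma \ref{L5}, the Gram matrix $\mathsf G$ of this list in $\cH$ has
operator norm at most $C$.

Gaussian integration by parts with respect to $W$ on $(s,\infty)$ gives
\[
\E_s\partial_{\eta_1}\cdots\partial_{\eta_q}\tilde F=\E_s[\tilde F\,\Pi],
\]
where $\Pi$ is the Wick product of the integrals $\int g_{\eta_i}dW$.
The variable $\Pi$ is independent of $\cF_s$, and $\E\Pi^2$ is the
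permanent of $\mathsf G$. The permanent is at most $\norm{\mathsf G}^q$
\cite{Gu}. Indeed, it equals
$\E\prod_i\epsilon_i(\mathsf G\epsilon)_i$ for a vector $\epsilon$ of
independent random signs, and the product is at most
$(|\mathsf G\epsilon|^2/q)^{q/2}$. This proves \eqref{term}.

Now use $w_j^{\al H}\le\Delta_j^{\al H}+\Delta_{j+1}^{\al H}$. The
product in \eqref{term} is bounded by a sum of at most $2^k$ products
$\prod_j\Delta_j^{p_j-1}$, where $p_j\in\{1-H,\mu,\rho\}$ and
$\sum_jp_j=k\mu$. All $p_j$ are positive. By the Dirichlet integral, the
$y$-derivative of the conditional mean of the $k$th term in \eqref{dyson}
is bounded by
\[
a_k(t-s)^{k\mu},\qquad a_k=C^kk^{\nu k}/\Gamma(1+k\mu).
\]
We have $\mu>\nu$, since $\mu>0$ and $\frac12+\al H>0$. Hence
$\sum_ka_k<\infty$.

Condition the last integrand in \eqref{dyson} on $\cF_{r_1}$ and apply
the same bound with $r_1$ in place of $s$. This shows that the
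conditional mean of the remainder is at most
$\|b^\La\|_\infty a_{M-1}$, which tends to zero. So $\E_sy_t$ is the sum
of the series, and the series can be differentiated term by term. The
first assertion follows.

The map $\Phi^\La_{s,t}$ is increasing. Therefore
$\E_s|\Phi^\La_{s,t}(\xi)-\Phi^\La_{s,t}(\xi')|$ lies between
$\frac12|\xi-\xi'|$ and $\frac32|\xi-\xi'|$ when $t-s\le c$. A bounded
number of iterations gives \eqref{bilip}.
\end{proof}

\section{Upper estimates of the rate of convergence}

Estimate \eqref{E2} gives stability in $L^4$ only on intervals of length
of order $\La^{2\ka-2}$, which tends to zero. Proposition \ref{P1} allows
us to add the errors made on these intervals without an exponential loss.
Let $h_\La$ be the reciprocal of an integer, with
$\frac12c_0\La^{2\ka-2}\le h_\La\le c_0\La^{2\ka-2}$. The small constant
$c_0$ is chosen in the next proof.

\begin{proposition}\label{P2}
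Let $U$ be continuous and adapted, with $U_0$ non-random, and let
\[
R_t=U_t-U_0-\int_0^tb^\La(r,U_r)\,dr-B_t .
\]
Suppose that $[R]\le\eps$ on every interval of length $h=h_\La$. Then
$V_t=U_t-\Phi^\La_{0,t}(U_0)$ satisfies
\[
\sup_t\E|V_t|+\sup_{z>0}z\,\PP\Big(\sup_t|V_t|>z\Big)\lesssim\eps h^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $s_i=ih$ and $Z^i_t=U_t-\Phi^\La_{s_i,t}(U_{s_i})$ on
$[s_i,s_{i+1}]$. The seminorm $[Z^i]$ is finite because $b^\La$ is
bounded. Summing \eqref{E2} over $\la\le\La$ gives
\[
[Z^i]\le\eps+C\big(\La^{1-\ka}h^{1/2}+\La^{2-2\ka}h\big)[Z^i].
\]
For small $c_0$ we obtain $[Z^i]\le2\eps$. By Kolmogorov's continuity
theorem, $\E\sup_t|Z^i_t|\lesssim\eps h^{1/2}$.

For $t\ge s_j$ let
$D_j(t)=\Phi^\La_{s_j,t}(U_{s_j})-\Phi^\La_{s_{j-1},t}(U_{s_{j-1}})$.
This is a difference of two trajectories of the flow, and
$D_j(s_j)=Z^{j-1}_{s_j}$. By \eqref{bilip},
\[
|D_j(t)|\lesssim\E_t|D_j(1)|,\qquad\E|D_j(1)|\lesssim\eps h^{1/2}.
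\]
Since $V_t=Z^i_t+\sum_{j=1}^iD_j(t)$ on $[s_i,s_{i+1}]$, we get
\[
|V_t|\le\sum_i\sup_r|Z^i_r|+C\,\E_t\sum_j|D_j(1)|.
\]
Both sums have $1/h$ terms, so their means are $O(\eps h^{-1/2})$. The
Markov and Doob inequalities finish the proof.
\end{proof}

\begin{theorem}\label{T1}
Let the conditions {\rm(A)} and {\rm(B)} hold. Then equation \eqref{sde}
has a unique solution, and this solution is adapted to $B$. For all
$z>0$ and $p>1$,
\begin{gather*}
\sup_{t\le1}\E|X_t-Y^\de_t|\le C\de^\rho,\qquad
\PP\Big(\sup_{t\le1}|X_t-Y^\de_t|>z\Big)\le C\de^\rho/z,\\
\E\sup_{t\le1}|X_t-Y^\de_t|^p\le C\de^\rho .
\end{gather*}
\end{theorem}

\begin{proof}
Note that $\sum_{\la>\La}A_\la(h)\lesssim A_\La(h)$ and
$A_\La(h_\La)h_\La^{-1/2}\lesssim\La^{1-2\ka}$. Let $U$ be a solution of
\eqref{sde}, or let $U=\Phi^{\La'}_{0,\cdot}(x)$ with $\La'>\La$. In both
cases $R$ is a sum of integrals $\int b_\la(r,U_r)\,dr$ with $\la>\La$.
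By \eqref{E1}, $[R]\lesssim A_\La(h)$ on intervals of any length $h$. So
Proposition \ref{P2} bounds $U-\Phi^\La_{0,\cdot}(x)$ by
$C\La^{1-2\ka}$.

It follows that $\Phi^\La_{0,\cdot}(x)$ converges, uniformly in
probability, to a process $X$ adapted to $B$, and that every solution
equals $X$. By the Fatou lemma, $X-B$ satisfies the second inequality in
\eqref{apr}, and
\[
\Big\|X_t-x-\int_0^tb^\La(r,X_r)\,dr-B_t\Big\|_4\lesssim A_\La(1)\to0 .
\]
So $X$ is a solution. For $\al=0$ we use here that $X_r$ has a density,
as shown in the proof of Lemma \ref{L3}.

Take now $\La=\La_\de$, so that $\La^{1-2\ka}\lesssim\de^\rho$. By Lemma
\ref{L4}, Proposition \ref{P2} applies to $U=Y^\de$ with the same bound.
This proves the first two inequalities.

Let $Z=X-Y^\de$ and $Z^*=\sup_t|Z_t|$. Integration of the tail estimate
gives $\E(Z^*\wedge1)^p\lesssim\de^\rho$. By \eqref{apr} and Kolmogorov's
theorem, $\E_s\sup_{t\ge s}|Z_t-Z_s|^p\le C$. This bound extends to
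stopping times by approximation from above. Applying it at the first time
when $|Z|$ reaches $1$, we get
$\E[(Z^*)^p;Z^*>1]\lesssim\PP(Z^*\ge1)\lesssim\de^\rho$.
\end{proof}

\begin{remark}
For bounded measurable $b$ and any $H>1/2$, the tail estimate gives
$\E(Z^*\wedge1)\lesssim\de^{1-H}\log(2/\de)$. In dimension one this
improves both the exponent and the range of $H$ in \cite{BLL}, and it
holds with the same noise in $X$ and $Y^\de$.
\end{remark}

\section{Lower estimates for arbitrary approximations}

Let $\al\ne0$ satisfy (A), and consider the Weierstrass drift
\begin{equation}\label{weier}
b(y)=\sum_{\la}\la^{-\al}\cos\la y .
\end{equation}
Here $b_\la(y)=\la^{-\al}\cos\la y$. The drift $b$ and its partial sums
$b^\La$ have uniformly bounded norms in $C^\al$.

\begin{theorem}\label{T2}
Let $X$ solve \eqref{sde} with the drift \eqref{weier}, and let $p\ge1$.
For all $N\ge2$, all $s_1,\dots,s_N\in[0,1]$ and all Borel
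$f:\R^N\to\R$,
\[
\E|X_1-f(B_{s_1},\dots,B_{s_N})|^p\ge c\,N^{-\rho}(\log N)^{-C(p-1)} .
\]
\end{theorem}

We compare two solutions whose noises agree at the observation times.
This is the coupling of noise of \cite{MY}, which was combined with
Weierstrass drifts in \cite{EMY}. In our range of $\al$ it is not enough
to look at the error produced inside the cells of the grid. We have to
follow the difference of the two solutions through all spatial scales.

We first construct the coupling. In this section $\de=1/(kN)$, where $k$
is a large constant integer chosen at the end. Call a cell
$I_n=(\tau_n,\tau_{n+1})$ \emph{free} if it contains none of the points
$s_i$. Put
\[
\zeta=c_1\de^H\sum_{I_n\text{ free}}\xi_n\chi_{I_n},
\]
where the $\xi_n$ are independent standard Gaussian variables. If $l$ is
a linear combination of point evaluations, then
$l(\eta)^2\le\norm\eta_\cH^2\Var l(B)$. By Lemma \ref{L5}, we can
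therefore fix $c_1=c_1(H)>0$ such that
$\Var l(\zeta)\le\frac12\Var l(B)$ for all $l$. So there is a continuous
centered Gaussian process $\theta$ with covariance
$\frac12R_H-\Cov\zeta$.

Take independent processes $\tilde B,\theta,\zeta,\zeta'$, where
$\tilde B$ is an fBm and $\zeta'$ is a copy of $\zeta$. Then
\[
B=2^{-1/2}\tilde B+\theta+\zeta,\qquad
B'=2^{-1/2}\tilde B+\theta+\zeta'
\]
are two fBms which agree at all points $s_i$ and $\tau_n$. Let $X=\psi+B$
and $X'=\psi'+B'$ now denote the solutions with the smooth drift $b^\La$,
and put $Z=\psi'-\psi$. Since $Z_1=X_1'-X_1$,
\begin{equation}\label{coup}
2\norm{X_1-f(B_{s_1},\dots,B_{s_N})}_p\ge\norm{Z_1}_p .
\end{equation}
As $\La\to\infty$, $X_1$ converges in every $L^p$ to the solution with
the drift $b$, by the proof of Theorem \ref{T1} and \eqref{apr}. So it
suffices to estimate $Z_1$ from below, uniformly in all sufficiently
large $\La$.

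Let $\cF_t$ be generated by the Wiener process of $\tilde B$ up to time
$t$ and by the whole paths of $\theta,\zeta,\zeta'$. Given $\cF_0$, the
process $\psi+2^{-1/2}\tilde B$ is a trajectory of the flow with noise
$2^{-1/2}\tilde B$ and drift $b^\La(\cdot+\theta_t+\zeta_t)$. The same
holds for $\psi'$, with $\zeta'$. So the estimates of Sections 2 and 3
apply, with non-random constants.

For a grid point $s$, let $\cG_s\subset\cF_s$ be generated by $\theta$
and by the Wiener process, $\zeta$ and $\zeta'$ up to time $s$. Put
\[
y_j=2^j\de^H,\qquad
\Omega_{j,s}=\{y_j\le|Z_s|+\de^H<2y_j\}\in\cG_s,\qquad j\ge0 .
\]
The next lemma says that $Z$, when of size $y$, moves a distance of
order $y$ in a time of order $y^{2-2\ka}$.

\begin{lemma}\label{L6}
There are $\gamma,\eps,y_*>0$, depending only on $H$ and $\al$, with the
following property. Let $y=y_j\le y_*$, and let $h=h_j$ be the largest
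multiple of $\de$ not exceeding $\gamma^2y^{2-2\ka}$. Let $s\le1-h$ be a
grid point. If $j=0$, assume that at least half of the cells in
$[s,s+h]$ are free. Then on $\Omega_{j,s}$, outside an event of
probability at most $C\exp(-cy^{-\eps})$,
\[
\E[(Z_{s+h}-Z_s)^2|\cG_s]\ge cy^2,\qquad
\E[(Z_{s+h}-Z_s)^4|\cG_s]\le Cy^4 .
\]
\end{lemma}

\begin{proof}
In Steps 1 and 2 we work under $\PP(\,\cdot\,|\cG_s)$ on $\Omega_{j,s}$,
and write $z=Z_s$. Put
\[
\mu_0=\mu\wedge(1-H),\qquad\eps=\mu_0(1-H)/3,\qquad
\ell=y^{1/H}\ge\de,\qquad L=y^{-\eps}\ell .
\]
We choose first a large constant $Q\ge4$, then $\gamma$, then $y_*$.
Constants $C_Q$ may depend on $Q$ but not on $\gamma$. The symbol
$o(\cdot)$ refers to $y\to0$ with $Q$ and $\gamma$ fixed. Since
$\ell/y^{2-2\ka}=y^{2\mu/H}$, we have $L^2=o(\ell h)$, and for small $y$
\begin{equation}\label{scale}
\tfrac12\gamma^2y^2\le y^{2\al}\ell h\le\gamma^2y^2 .
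\end{equation}

\emph{Step 1: the upper estimate.} Write
\[
b_\la(X'_r)-b_\la(X_r)=\big(b_\la(\psi'_r+B'_r)-b_\la(\psi'_r+B_r)\big)
+\big(b_\la(X_r+Z_r)-b_\la(X_r)\big).
\]
The first bracket is the value at $\psi'_r+2^{-1/2}\tilde B_r$ of an
$\cF_0$-measurable $\la$-block, bounded by
$C\la^{-\al}(1\wedge\la|\zeta'_r-\zeta_r|)$. To it we apply Lemma
\ref{L2}(i) given $\cF_s$, integrate over the future of $\zeta,\zeta'$,
and use Lemma \ref{L1}. To the second bracket we apply the better of
\eqref{E1} and \eqref{E2}. With $w=h^{1/2}[Z]<\infty$, this gives
\begin{equation}\label{freq}
\Big[\int_s^\cdot\big(b_\la(X'_r)-b_\la(X_r)\big)dr\Big]
\lesssim\big(1\wedge\la(y+w)\big)A_\la(h).
\end{equation}
Sum over $\la$. As $1/2<\ka<1$, we get
\[
w\lesssim h^{1/2}(y+w)^\ka+h(y+w)^{2\ka-1}\lesssim\gamma(y+w).
\]
So $w\lesssim\gamma y$ for small $\gamma$. This proves the bound on the
fourth moment.

Let $\mathcal K=\{\la:Q^{-1}\le\la y\le Q\}$; we may assume
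$\La\ge Q\de^{-H}$. Put
\[
\eta_r=\sum_{\la\in\mathcal K}\la^{-\al}(\cos\la X'_r-\cos\la X_r),
\qquad I_t=\int_s^t\eta_r\,dr .
\]
Summing \eqref{freq} over $\mathcal K$ and over its complement, we obtain
for $t\in[s,s+h]$
\begin{equation}\label{trunc}
\norm{Z_t-z}_4+\norm{I_t}_4\le C\gamma y,\qquad
\norm{Z_t-z-I_t}_4\le CQ^{-c}\gamma y .
\end{equation}

\emph{Step 2: reduction of the second moment.} We have
$\E I_{s+h}^2=2\int_s^{s+h}\E[\eta_rI_r]\,dr$. Since
$|\eta_r|\le C_Qy^\al$, the times $r<s+2L$ contribute at most
$C_Qy^{2\al}L^2=o(y^2)$.

For $r\ge s+2L$ split $I_r=I_{r-L}+\int_{r-L}^r\eta_u\,du$. Lemma
\ref{L2}(i), with $n$ so large that $\eps n\ge\mu/H$, gives
\[
\norm{\E_{r-L}\eta_r}_2\le C_Qy^\al\ell^\mu=C_Qy^{2\ka-1}.
\]
By \eqref{trunc}, the term $I_{r-L}$ contributes at most
$C_Q\gamma y\cdot y^{2\ka-1}h\le C_Q\gamma^3y^2$.

It remains to study $2\iint\E[\eta_r\eta_u]$, where $\iint$ denotes
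integration over $s+2L\le r\le s+h$ and $r-L\le u\le r$. Put $v=r-2L$.
In $\eta_r\eta_u$ replace $\psi$ and $\psi'$ by their values at $v$. By
\eqref{apr}, the total error is at most
\[
C_Qy^{2\al}hL\cdot y^{-1}L^{1+(\al\wedge0)H}
\le C_Qy^{2\al}\ell h\cdot y^{\mu_0/H-2\eps}=o(y^2).
\]
Expand the products of cosines into exponentials. Each exponential
contains $\tilde B$ through a combination
$\la_1\tilde B_r+\la_2\tilde B_u$ with $|\la_1|,|\la_2|\in\mathcal K$.
Testing against the path $J_{(v,v+L)}$ shows that the conditional
variance of this combination given $\cF_v$ is at least
$c(\la_1+\la_2)^2L^{2H}$. If $\la_1+\la_2\ne0$, this is at least
$cQ^{-2}y^{-2\eps H}$. So such terms contribute $o(y^2)$.

In the other terms $\la_1=-\la_2=\pm\la$, and $\psi_v,\psi_v'$ enter only
through $e^{\pm i\la Z_v}$. The conditional expectation of each such
exponential given $\cF_v$ has modulus at most $\exp(-c\la^2(r-u)^{2H})$.
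By \eqref{trunc}, replacing $Z_v$ by $z$ therefore costs at most
$C_Q\gamma y^{2\al}\ell h\le C_Q\gamma^3y^2$. Restoring the conditioning
in the notation, we have proved
\begin{equation}\label{second}
\Big|\E[I_{s+h}^2|\cG_s]-\sum_{\la\in\mathcal K}\la^{-2\al}\,
\E\Big[\mathrm{Re}\iint g_\la(r)\overline{g_\la(u)}\,\Big|\,\cG_s\Big]\Big|
\le C_Q\gamma^3y^2+o(y^2),
\end{equation}
where $g_\la(r)=e^{i\la(z+B'_r)}-e^{i\la B_r}$.

\emph{Step 3: removal of the conditioning.} The double integral in
\eqref{second} is a combination, with coefficients $1$ and
$-e^{\pm i\la z}$, of four variables
\[
S=\iint e^{i\la(U_r-V_u)},\qquad U,V\in\{B,B'\},
\]
which do not involve $z$. Under the unconditional law, $S$ is a
functional of the Gaussian family $(\tilde B,\theta,\zeta,\zeta')$. Its
Lipschitz constant along the Cameron--Martin space of this family is at
most
\[
C\la\sup_{|a|\le1}\Big\|\iint a(r,u)(U_r-V_u)\Big\|_2 ,
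\]
the supremum being over non-random functions $a$.

Write $U_r-V_u=(U_r-U_u)+(U_u-V_u)$. The first part is an increment of an
fBm over an interval of length at most $L$. The second is zero or
$\pm(\zeta'_u-\zeta_u)$, and $\de\le L$. For either part, the covariance
of its values at $(r,u)$ and $(r',u')$ is at most
\[
CL^{2H}\big(1\wedge L/|r-r'|\big)^{2-2H}\le CL^{2H}(L/|r-r'|)^{1-H}
\]
in modulus. So the Lipschitz constant is at most
\[
C\la L^{1+H}h\,(L/h)^{(1-H)/2}\le C(Q,\gamma)\,y^\eps\ell h .
\]
We apply Gaussian concentration to $S$, and then the conditional Jensen
inequality. Outside an event of probability at most
$C\exp(-cy^{-\eps})$, we get
$\E[\,|S-\E S|\,|\cG_s]\le y^{\eps/2}\ell h$ for all these variables and
all $\la\in\mathcal K$. There we may replace each $S$ in \eqref{second}
by $\E S$, with error $o(y^2)$.

\emph{Step 4: positivity.} By independence,
\[
\Var(B'_r-B_u)=\Var(B_r-B'_u)=(r-u)^{2H}+2\Cov(\zeta_r,\zeta_u).
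\]
So after the replacement the sum in \eqref{second} becomes
\[
2\sum_{\la\in\mathcal K}\la^{-2\al}\iint e^{-\la^2(r-u)^{2H}/2}
\Big(1-\cos(\la z)\,e^{-\la^2\Cov(\zeta_r,\zeta_u)}\Big).
\]
All integrands are nonnegative, because $\Cov(\zeta_r,\zeta_u)\ge0$.

If $j\ge1$, then $y/2\le|z|<2y$. We keep the term with
$1/2<\la|z|\le1$, in which the bracket is at least $1-\cos\frac12$. If
$j=0$, then $\ell=\de$, and we keep the term with $1/2<\la\de^H\le1$. Its
bracket is at least $1-e^{-c_1^2/4}$ when $r$ and $u$ lie in the middle
third of the same free cell.

In both cases the sum is at least $cy^{2\al}\ell h$, where $c$ does not
depend on $Q$ or $\gamma$. By \eqref{scale}, \eqref{trunc} and
\eqref{second},
\[
\E[(Z_{s+h}-z)^2|\cG_s]^{1/2}\ge
\big(c\gamma^2-C_Q\gamma^3-o(1)\big)_+^{1/2}\,y-CQ^{-c}\gamma y .
\]
It remains to choose $Q$, $\gamma$ and $y_*$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
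Consider the martingale $M_s=\E[Z_1|\cG_s]$, indexed by grid points. Let
$u_s(a)$ be the conditional mean of $\psi_1$ given $\cG_s$, when the
equation for $\psi$ is restarted at time $s$ from $a$. Given $\cG_s$, the
paths $B$ and $B'$ have the same law on $[s,1]$. Hence the same function
serves for $\psi'$, and $M_s=u_s(\psi'_s)-u_s(\psi_s)$. By Proposition
\ref{P1},
\begin{equation}\label{MZ}
|M_s-Z_s|\le C(1-s)^\beta|Z_s| .
\end{equation}
Fix a small constant $T>0$ such that, for $s\ge1-T$, we have
$|Z_s|/2\le|M_s|\le2|Z_s|$, and both conclusions of Lemma \ref{L6} hold
for the increments of $M$, with new constants. This is possible by
\eqref{MZ}. Decrease $y_*$ so that $h_j\le T/4$ whenever $y_j\le y_*$.
Put $m(t)=\E|M_s|$, where $s$ is the last grid point not exceeding $t$.
This function is nondecreasing.

Let $f_j$ be the convex function with $f_j(0)=f_j'(0)=0$ and
$f_j''=y_j^{-1}\mathbf 1_{[-8y_j,8y_j]}$. Then $0\le f_j(a)\le8|a|$. The
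quantity $\E[f_j(M_{s+h_j})-f_j(M_s)|\cG_s]$ is always nonnegative. On
$\Omega_{j,s}$ we have $|M_s|\le4y_j$, so there it is at least
\[
\frac1{2y_j}\,\E\big[(|M_{s+h_j}-M_s|\wedge y_j)^2\,\big|\,\cG_s\big].
\]
By the Paley--Zygmund inequality, this is at least $cy_j$ wherever the
conclusions of Lemma \ref{L6} hold.

Let $a\in\{1-T,1-T/2\}$, and write $\langle\cdot\rangle_a$ for the
average over the grid points $s\in[a,a+T/4]$. The sum of
$\E[f_j(M_{s+h_j})-f_j(M_s)]$ over these $s$ telescopes, and is at most
$8(h_j/\de)\,m(a+T/2)$. At most $N$ cells are not free, so the extra
assumption of Lemma \ref{L6} for $j=0$ fails for at most $2N=2/(k\de)$
points $s$. We conclude that, for $y_j\le y_*$,
\begin{equation}\label{occ}
\langle\PP(\Omega_{j,s})\rangle_a\le Cy_j^{1-2\ka}\,m(a+T/2)
+C\exp(-cy_j^{-\eps})+Ck^{-1}\mathbf 1_{j=0}.
\end{equation}

Take $a=1-T$ and sum over $j$ with $y_j\le y_*$. Choose $y_*$ small and
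then $k$ large, so that the last two terms add up to at most $1/2$ and
$\de^H\le y_*/2$. The events $\Omega_{j,s}$ cover $\{|Z_s|\le y_*/2\}$.
The complement of this set has probability at most $4m(1-T/2)/y_*$. Since
$\sum_jy_j^{1-2\ka}\lesssim\de^{-\rho}$, we get
$1/2\le C\de^{-\rho}m(1-T/2)$. Thus
\begin{equation}\label{mass}
m(t)\ge c\de^\rho,\qquad t\ge1-T/2 .
\end{equation}
As $m(1)=\E|Z_1|$, this and \eqref{coup} prove the theorem for $p=1$.

Let $p>1$. The Euler approximations with step $\de$ driven by $B$ and by
$B'$ coincide at time $1$. So Theorem \ref{T1} gives
$m(1)\lesssim\de^\rho$. Put $\bar y=(\log1/\de)^{-2/\eps}$ and
$a=1-T/2$. We use $|Z_s|\le\de^H$ on $\Omega_{0,s}$, and \eqref{occ} for
$j\ge1$. For small $\de$ this gives
\[
\big\langle\E[\,|Z_s|;|Z_s|\le\bar y\,]\big\rangle_a\lesssim
\de^H+\bar y^{\,2-2\ka}\de^\rho+\exp\big(-c\log^2(1/\de)\big).
\]
The right-hand side is $o(\de^\rho)$ as $\de\to0$. Take $k$ large and
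compare with \eqref{mass}. There is then a grid point $s\ge a$ with
$\E[\,|Z_s|;|Z_s|>\bar y\,]\ge c\de^\rho$. Therefore
\[
\E|Z_1|^p\ge\E|M_s|^p\ge2^{-p}\,\E|Z_s|^p\ge c\,\bar y^{\,p-1}\de^\rho,
\]
and \eqref{coup} completes the proof.
\end{proof}

\begin{remark}\label{R3}
The value $Y^\de_1$ is a function of $N$ values of $B$. So for the drift
\eqref{weier} the minimal mean error is exactly of order $N^{-\rho}$, and
Euler approximations attain it. For $p>1$ the two bounds agree up to a
power of $\log N$. For $\al=0$ and $H>1/2$, apply Theorem \ref{T2} with
small positive $\al$. It shows that no method attains an exponent larger
than $(1-H)/p$ in $L^p$ for all bounded continuous drifts. Theorem
\ref{T2} does not cover methods that choose the observation times
adaptively.
\end{remark}

\begin{remark}
Let $H>1/2$. As $\al$ decreases to $1-\frac1{2H}$, the exponent of
\cite{BDG} tends to $H$ in every $L^p$. As $\al$ increases to the same
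value, the optimal exponent tends to $H/p$. So in dimension one the
Catellier--Gubinelli threshold is not a limit of well-posedness, but the
optimal exponent is discontinuous there for every $p>1$.
\end{remark}

\section{Approximation of pathwise equations with nonconstant diffusion}

Let $H>1/2$. Consider the equation with a pathwise (Young) integral
\begin{equation}\label{mult}
X_t=x+\int_0^tb(r,X_r)\,dr+\int_0^t\si(X_r)\,dB_r
\end{equation}
and its Euler approximations
\[
Y_t^\de=x+\int_0^tb(r,Y^\de_{t_r})\,dr+\int_0^t\si(Y^\de_{t_r})\,dB_r .
\]
Solutions are adapted processes whose paths are H\"older of some order
greater than $1/2$. We assume the following, and allow constants to
depend on $\si$.
\begin{itemize}
\item[(C)] $b$ is bounded and measurable, $\si$ is Lipschitz, and
$0<\inf\si\le\sup\si<\infty$.
\end{itemize}

\begin{theorem}\label{T3}
Under the condition {\rm(C)}, equation \eqref{mult} has a unique
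solution, and
\[
\sup_{t\le1}\E|X_t-Y_t^\de|+
\sup_{z>0}z\,\PP\Big(\sup_{t\le1}|X_t-Y_t^\de|>z\Big)
\le C\de^{\min\{2H-1,\,1-H\}} .
\]
\end{theorem}

\begin{proof}
Let $F(y)=\int_0^y\si(u)^{-1}du$ and $\tilde b(r,F(y))=b(r,y)/\si(y)$.
Both $F$ and $F^{-1}$ have bounded Lipschitz derivatives. By the chain
rule for Young integrals, $X$ solves \eqref{mult} if and only if $F(X)$
solves \eqref{sde} with the bounded drift $\tilde b$ and initial value
$F(x)$. Theorem \ref{T1} with $\al=0$ gives existence and uniqueness.

Write $Y=Y^\de$, and put $q_0=0$ and
\[
\Delta_n=\frac{Y_{\tau_n}-Y_{\tau_{n-1}}}{\si(Y_{\tau_{n-1}})},\qquad
q_n=F(Y_{\tau_n})-F(Y_{\tau_{n-1}})-\Delta_n .
\]
Then $|q_n|\lesssim\Delta_n^2$, so $\norm{q_n}_8\lesssim\de^{2H}$. Define
\[
U_t=F(x)+\int_0^t\big(\tilde b(r,F(Y_{t_r}))+\de^{-1}q_{n_r}\big)dr+B_t .
\]
At the grid points,
$U_{\tau_n}=F(Y_{\tau_n})-q_n=F(Y_{\tau_{n-1}})+\Delta_n$. By the Taylor
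formula, $\sup_t|U_t-F(Y_t)|$ is at most a constant times the sum of the
squared oscillations of $Y$ over the cells. Hence its mean is
$O(\de^{2H-1})$.

We apply Proposition \ref{P2} to $U$, with the drift $\tilde b$ and
$\La=\La_\de$. We have
\[
\dot R_r=\big(\tilde b(r,U_{t_r})-\tilde b^\La(r,U_r)\big)
+\de^{-1}q_{n_r}+\eta_r,\qquad
\eta_r=\tilde b(r,F(Y_{t_r}))-\tilde b(r,U_{t_r}).
\]
By Remark \ref{R1}, the first term contributes $O(A_\La(h))$ to $[R]$.
The second contributes $O(\de^{2H-1}h^{1/2})$.

For the third, let $t_r=\tau_n$ with $n\ge1$, and condition on
$\cF_{\tau_{n-1}}$. Then $\Delta_n$ has a Gaussian density $\pi$, with
variance $c\de^{2H}$ and mean $a$, where $\norm a_8\lesssim\de^H$.
Moreover, $F(Y_{\tau_n})=F(y)+\Psi(\Delta_n)$, where $y=Y_{\tau_{n-1}}$
and $\Psi(z)=F(y+\si(y)z)-F(y)$. This function satisfies
\[
\Psi(0)=0,\qquad c\le\Psi'\le C,\qquad|\Psi'(z)-1|\le C|z| .
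\]
The maps $(1-u)z+u\Psi(z)$, $u\in[0,1]$, are uniformly bi-Lipschitz and
fix the origin. Changing variables along them, we find
\begin{align*}
|\E_{\tau_{n-1}}\eta_r|&\lesssim\int|\pi(z)-\pi(\Psi(z))\Psi'(z)|\,dz\\
&\lesssim\int\big(|z|\pi(z)+z^2|\pi'(z)|\big)dz\lesssim\de^H+\de^{-H}a^2 .
\end{align*}
Thus $\norm{\E_v\eta_r}_4\lesssim\mathbf 1_{r-v<2\de}+\de^H$. By Lemma
\ref{L1}, the third term contributes $O(\de^{1/2}+\de^Hh^{1/2})$.

Altogether, $[R]\lesssim A_\La(h)+\de^{2H-1}h^{1/2}$. Proposition
\ref{P2} bounds the difference between $U$ and the flow by
$C(\de^{1-H}+\de^{2H-1})$. The difference between the flow and $F(X)$ was
bounded by $C\de^{1-H}$ in the proof of Theorem \ref{T1}. Since $F^{-1}$
is Lipschitz, the theorem follows.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{T3} is sharp. The value $2H-1$ is exact
already for smooth coefficients with nonconstant $\si$ \cite{NN}, and
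$1-H$ cannot be exceeded by Remark \ref{R3}. On the other hand, applying
\eqref{euler} to $F(X)$ always gives the exponent $1-H$. Hence, for the
mean error in the class (C), plain Euler approximations have the optimal
exponent if and only if $H\ge2/3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{BNP} D. Ba\~nos, T. Nilssen, F. Proske, Strong existence and
higher order Fr\'echet differentiability of stochastic flows of
fractional Brownian motion driven SDEs with singular drift,
\emph{J. Dynam. Differential Equations} 32 (2020).

\bibitem{BDG} O. Butkovsky, K. Dareiotis, M. Gerencs\'er, Approximation
of SDEs: a stochastic sewing approach,
\emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{BLL} O. Butkovsky, C. Ling, G. Lucertini, Weak approximation
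rates for SDEs driven by fractional Brownian motion with bounded drift,
arXiv:2612.16249.

\bibitem{BM} O. Butkovsky, L. Mytnik, Weak uniqueness for singular
stochastic equations, preprint, 2024.

\bibitem{Ca} M. Cagnotti, $L^p$-sup convergence of the Euler--Maruyama
scheme for SDEs with distributional Besov drift, arXiv:2602.02109.

\bibitem{CG} R. Catellier, M. Gubinelli, Averaging along irregular curves
and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{CIP} L. M. Chaparro J\'aquez, E. Issoglio, J. Palczewski,
Convergence rate of numerical scheme for SDEs with a distributional drift
in Besov space, arXiv:2309.11396.

\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic
differential equations, \emph{Int. Math. Res. Not.} (2007).

\bibitem{DGI} T. De Angelis, M. Germain, E. Issoglio, A numerical scheme
for stochastic differential equations with distributional drift,
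arXiv:1906.11026.

\bibitem{EMY} S. Ellinger, T. M\"uller-Gronbach, L. Yaroslavtseva, Sharp
lower error bounds for strong approximation of SDEs with a drift
coefficient of H\"older or Sobolev regularity using a Weierstra\ss\
scale, arXiv:2504.20728.

\bibitem{GG} L. Galeati, M. Gerencs\'er, Solution theory of fractional
SDEs in complete subcritical regimes, \emph{Forum Math. Sigma} 13 (2025).

\bibitem{Ge} M. Gerencs\'er, Regularisation by regular noise,
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023).

\bibitem{GHR} L. Gouden\`ege, E. M. Haress, A. Richard, Numerical
approximation of SDEs with fractional noise and distributional drift,
arXiv:2302.11455.

\bibitem{Gu} L. Gurvits, On the complexity of mixed discriminants and
related problems, in \emph{Mathematical Foundations of Computer Science
2005}, Springer, 2005.

\bibitem{GR} I. Gy\"ongy, M. R\'asonyi, A note on Euler approximations
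for SDEs with H\"older continuous diffusion coefficients,
\emph{Stochastic Process. Appl.} 121 (2011).

\bibitem{HR} E. Hess-Childs, K. Rowan, Sharp pathwise nonuniqueness for
additive SDEs, arXiv:2604.23883.

\bibitem{HLN} Y. Hu, Y. Liu, D. Nualart, Rate of convergence and
asymptotic error distribution of Euler approximation schemes for
fractional diffusions, \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications,
\emph{Electron. J. Probab.} 25 (2020).

\bibitem{MS} Yu. Mishura, G. Shevchenko, The rate of convergence of Euler
approximations for solutions of stochastic differential equations driven
by fractional Brownian motion, arXiv:0705.1773.

\bibitem{MY} T. M\"uller-Gronbach, L. Yaroslavtseva, Sharp lower error
bounds for strong approximation of SDEs with discontinuous drift
coefficient by coupling of noise, \emph{Ann. Appl. Probab.} 33 (2023).

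\bibitem{NN} A. Neuenkirch, I. Nourdin, Exact rate of convergence of some
approximation schemes associated to SDEs driven by a fractional Brownian
motion, \emph{J. Theoret. Probab.} 20 (2007).

\bibitem{NO} D. Nualart, Y. Ouknine, Regularization of differential
equations by fractional noise, \emph{Stochastic Process. Appl.} 102
(2002).

\bibitem{SM} E. S\"onmez, Yu. Mishura, Strong uniqueness for fractional
stochastic differential equations with sign drift, arXiv:2610.30889.

\end{thebibliography}

\end{document}
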